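# Viscous Kasner type cosmologies in scalar-tensor theories: sharp conditions for the growth of entropy

Claude

*Autonomous unpublished manuscript*

**Abstract:** In Einstein's theory an expanding anisotropic metric of the Kasner form cannot carry a fluid that has positive shear viscosity and obeys the dominant energy condition (DEC). We determine when scalar-tensor gravity removes this obstruction, for an arbitrary coupling $\omega(\phi)$, potential and homogeneous scalar field. The obstruction persists for $\omega\ge-4/3$ if the potential vanishes, and for $\omega\ge-7/6$ if it is non-negative. Both constants are sharp. A negative potential removes it for every $\omega$. For theories with $\inf\omega>\omega_0\ge-1$, we find the exact set of allowed Kasner exponents. These results correct and complete the analysis of Cataldo, del Campo and Salgado.

PACS number(s): 04.50.Kd, 98.80.Jk

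## I. Introduction

The Friedmann-Robertson-Walker models describe the observed universe well, but their isotropy need not have held from the beginning. Since the work of Misner [1], shear viscosity has been studied as a way to damp a primordial anisotropy and turn it into heat (see [2] for a recent account). The simplest setting for this process is the Kasner type metric

$$ds^2=-dt^2+t^{2p_1}dx^2+t^{2p_2}dy^2+t^{2p_3}dz^2,\qquad 0<t<\infty, \tag{1}$$

with constant $p_i$. We write $S=\sum p_i$ and $Q=\sum p_i^2$.

Brevik and Pettersen [3] filled this space with a viscous fluid. It was then found that, in Einstein's theory, anisotropy and positive shear viscosity conflict with the DEC [4,5]. Cataldo, del Campo and Salgado [6] turned to scalar-tensor gravity, with a constant coupling $\omega$ and a power-law scalar field. They stated that Brans-Dicke theory has the same conflict, and gave one numerical example with a potential that was meant to avoid it. Related $f(R)$ models were considered in [7].

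These works leave the scalar-tensor problem open. Both [6] and [7] test the DEC on the mean pressure only. Moreover, we shall see that the example of [6] has $p/\rho\simeq1.33$, so that it violates the DEC, and that the Brans-Dicke statement fails for $\omega<-4/3$.

We call a solution *admissible* if it has the metric (1) with $S>0$ and the $p_i$ not all equal, and if for all $t>0$ it has a scalar field $\phi(t)>0$, a shear viscosity $\eta>0$, and a fluid obeying the DEC in every direction. We obtain two main results.

The first concerns the theory, specified by $\omega(\phi)$ and the potential $\Lambda(\phi)$:

| Potential | No admissible solution, for any function $\omega(\phi)$ with | Admissible solutions exist, for every constant $\omega$ with |
|---|---|---|
| $\Lambda\equiv0$ | $\omega\ge-4/3$ | $\omega<-4/3$ |
| $\Lambda\ge0$ | $\omega\ge-7/6$ | $\omega<-7/6$ |
| unrestricted | — | any value |

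In the last two rows, existence means existence for a suitable potential.

The second concerns the metric. *Let $\omega_0\ge-1$. Anisotropic exponents with $S>0$ belong to an admissible solution of some theory with $\inf\omega>\omega_0$ if and only if*

$$Q+(\omega_0+1)(S-1)^2<1. \tag{2}$$

Some ingredients are known. Equality in (2) is the vacuum Brans-Dicke-Kasner relation [8], and $-4/3$ is a familiar critical coupling of isotropic Brans-Dicke cosmology [9]. The Einstein-frame expansion and shear, and the method of reconstructing $\omega(\phi)$ from a chosen evolution, were used for perfect fluids by Mimoso and Wands [10]. Monotone functions are a standard tool for Bianchi models [11].

Section II describes the fluid. In Sect. III we give the field equations and derive the necessary conditions, part of which extend to general Bianchi type I metrics. In Sect. IV we construct models showing that the conditions are sharp. Section V treats the generation of entropy, also in causal thermodynamics, and Sect. VI contains the conclusions.

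## II. Viscous Kasner type universe in Einstein theory

Consider a diagonal Bianchi type I metric with scale factors $a_i(t)$. Its volume, expansion and shear are

$$v=a_1a_2a_3,\qquad \theta=\frac{\dot v}{v},\qquad \sigma_i=\frac{\dot a_i}{a_i}-\frac\theta3,\qquad \sigma^2=\frac12\sum\sigma_i^2 .$$

A comoving fluid with bulk viscosity $\xi$ and shear viscosity $\eta$ has

$$T_{\alpha\beta}=\rho u_\alpha u_\beta+\bar p\,(g_{\alpha\beta}+u_\alpha u_\beta)-2\eta\sigma_{\alpha\beta},\qquad \bar p=p-\xi\theta . \tag{3}$$

It produces entropy at the rate $(\xi\theta^2+4\eta\sigma^2)/T$, so the second law requires $\xi,\eta\ge0$. Our necessary conditions involve only $\bar p$ and hold for any $\xi$. In our examples $\xi=0$.

The DEC [12] bounds each principal pressure [5]:

$$|P_i|\le\rho,\qquad P_i=\bar p-2\eta\sigma_i . \tag{4}$$

Averaging gives $|\bar p|\le\rho$. The converse, used in [6], is false: $\bar p=\rho$ violates (4) whenever $\eta\sigma\neq0$. Energy conservation reads

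$$\dot\rho+\theta(\rho+\bar p)=4\eta\sigma^2 . \tag{5}$$

For the metric (1) we have $\theta=S/t$, $\sigma_i=d_i/t$ and $2\sigma^2=D/t^2$, where

$$d_i=p_i-S/3,\qquad D=\sum d_i^2=Q-S^2/3 .$$

When $D>0$, Einstein's equations give $16\pi G\eta=(1-S)/t$ and $12\pi G(\rho-\bar p)=S(S-1)/t^2$. For $S>0$ these exclude having both $\eta>0$ and $\bar p\le\rho$, which is the result of [4].

## III. Scalar-tensor theories and the field equations

We take the gravitational action

$$\frac1{16\pi}\int d^4x\sqrt{-g}\left[\phi\,(R-2\Lambda(\phi))-\frac{\omega(\phi)}{\phi}\,\partial_\mu\phi\,\partial^\mu\phi\right], \tag{6}$$

with matter minimally coupled to $g_{\alpha\beta}$. The functions $\omega$ and $\Lambda$ are smooth on the range of $\phi$. The metric equation is

$$\phi G_{\alpha\beta}=8\pi T_{\alpha\beta}+\frac\omega\phi\Big(\phi_{,\alpha}\phi_{,\beta}-\frac12g_{\alpha\beta}\phi_{,\mu}\phi^{,\mu}\Big)+\phi_{;\alpha\beta}-g_{\alpha\beta}(\Box\phi+\phi\Lambda). \tag{7}$$

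By the Bianchi identity, $\nabla^\alpha T_{\alpha\beta}$ is proportional to $\phi_{,\beta}$ times the scalar field equation. Hence every solution obeys (5). Conversely, (5) and (7) imply the scalar field equation wherever $\dot\phi\ne0$.

Define

$$\psi=\frac{\dot\phi}{\phi},\qquad X=\psi+\frac23\theta,\qquad \mu=\frac{8\pi\rho}{\phi},\qquad q=\frac{8\pi\bar p}{\phi},\qquad \Gamma=\frac{16\pi\eta}{\phi}.$$

Since $X=d\ln(\phi v^{2/3})/dt$, its sign tells whether the Einstein-frame metric $\phi g_{\alpha\beta}$ expands or contracts. Equation (7) is equivalent to

$$\mu+\sigma^2+\Lambda=\tfrac34X^2-\tfrac14(2\omega+3)\psi^2, \tag{8}$$

$$\mu+q=-\dot X-2\sigma^2+\tfrac13\theta\psi-(\omega+1)\psi^2, \tag{9}$$

$$\dot\sigma_i=-(\theta+\psi+\Gamma)\sigma_i . \tag{10}$$

Twice (8) minus (9) gives

$$\mu-q=\dot X+(\theta+\psi)X-2\Lambda . \tag{11}$$

For $\eta\ge0$, eq. (5) gives

$$\dot\mu\ge-(\psi+2\theta)\mu+\theta(\mu-q). \tag{12}$$

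For the metric (1) we use the dimensionless functions

$$n=t\psi,\quad x=tX,\quad \nu=t\Gamma,\quad r=t^2\mu,\quad h=t^2(\mu+q),\quad \lambda=t^2\Lambda,$$

and a prime denotes $t\,d/dt$. When $D>0$, eqs. (10), (8), (9), (5) and (11) become, in this order,

$$\nu=1-S-n\qquad(\text{so that } x=1-S/3-\nu), \tag{13}$$

$$r=\tfrac12(S^2-Q)+nS-\tfrac12\omega n^2-\lambda, \tag{14}$$

$$h=1-Q-(\omega+1)n^2-(1+S/3)\nu+\nu', \tag{15}$$

$$r'=(1+S+\nu)r-Sh+\nu D, \tag{16}$$

$$2r-h=x'-\nu x-2\lambda . \tag{17}$$

Any two of (14), (15) and (17) imply the third. Since $8\pi t^2P_i/\phi=h-r-\nu d_i$, the DEC is

$$h\ge\nu d_i,\qquad 2r-h\ge-\nu d_i\qquad(i=1,2,3). \tag{18}$$

### A. Restrictions on the theory

In this subsection we assume one of the following along the solution:

- **(a)** $\Lambda\equiv0$ and $\omega(\phi)\ge-4/3$;
- **(b)** $\Lambda(\phi)\ge0$ and $\omega(\phi)\ge-7/6$.

We first allow arbitrary scale factors. Suppose that the solution exists for all late times and has $\theta\ge0$, $\eta\ge0$ and the DEC. Suppose also that its volume grows subexponentially and that its shear persists:

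$$\ln v=o(t),\qquad \liminf_{t\to\infty}t\sigma>0 .$$

By (10), $\sigma$ never vanishes. If $\eta\not\equiv0$, choose $t_0$ with $\eta(t_0)>0$. Then (4) gives $\rho(t_0)>0$, and (5) shows that $\rho v^2$ is non-decreasing. Since $2\omega+3>0$ and $\Lambda\ge0$, eq. (8) gives

$$\mu+\sigma^2\le\tfrac34X^2 . \tag{19}$$

Thus $X$ has a fixed sign.

**The branch $X<0$.** Put $Y=-X>0$. We show that $Y$ is bounded away from zero for $t\ge t_0$.

In case (b), let $z=\psi+2\theta$, so that $-\psi=(3Y+z)/2$. Equation (9), with $\mu+q\ge0$ and $\omega+1\ge-1/6$, gives

$$\dot Y\ge-\tfrac16\psi(\psi+2\theta)=\tfrac1{12}z(3Y+z)\ge\tfrac14zY .$$

Equation (12) gives $\dot\mu\ge-z\mu$. Therefore $\mu Y^4$ is non-decreasing. By (19), $Y^6\ge\frac43\mu Y^4$, which is the required bound.

In case (a), let

$$u=-\frac{\theta+\psi}{Y},\qquad \Omega=\frac{\mu}{Y^2},\qquad \delta=\frac{\mu-q}{Y^2}.$$

Then $\theta=3(1-u)Y$ and $\psi=-(3-2u)Y$, and the DEC gives $0\le\delta\le2\Omega$. Since $2\omega+3\ge1/3$, eq. (8) gives $\Omega\le u-u^2/3$. In particular $\Omega\le u$ and $\Omega\le3/4$. From (11) and (12),

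$$\frac{\dot Y}{Y^2}=u-\delta,\qquad \frac{\dot\Omega}{Y}\ge-(3-2u)\Omega+(3-3u+2\Omega)\delta .$$

Combining these, and then using $\delta\le2\Omega$, we get

$$\frac1Y\frac{d}{dt}\Big(\ln Y+\frac\Omega3\Big)\ge u-\Omega+\frac23u\Omega-\Big(u-\frac23\Omega\Big)\delta\ \ge\ (u-\Omega)\Big(1-\frac43\Omega\Big)\ge0 .$$

Hence $Y\ge e^{-1/4}Y(t_0)$.

In both cases $-\psi\ge Y\ge c>0$, so $\phi\le Ce^{-ct}$. On the other hand, (19) gives $\mu\le\frac34\psi^2$, that is, $8\pi\rho\le3(d\sqrt\phi/dt)^2$. As $\rho v^2$ is non-decreasing, $-d\sqrt\phi/dt\ge c_1/v$ for some $c_1>0$. Integration over $[t,t+1]$ yields

$$v(t+1)\ge\frac{c_1}{\sqrt{\phi(t)}}\ge c_2\,e^{ct/2},\qquad c_2>0 .$$

This contradicts $\ln v=o(t)$, so this branch does not occur.

**The branch $X>0$.** Equations (10) and (11) give

$$\frac{d}{dt}(\phi v\sigma)=-\Gamma\phi v\sigma,\qquad \frac{d}{dt}(\phi vX)=\phi v\,(\mu-q+2\Lambda)\ge0,$$

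and so

$$\frac{d}{dt}\ln\frac{X}{\sigma}\ge\Gamma . \tag{20}$$

If $\int^\infty\Gamma\,dt$ diverged, we would have $X/\sigma\to\infty$ and hence $tX\to\infty$. Then $\phi v^{2/3}$ would grow faster than any power of $t$. But $v$ is non-decreasing and $\phi v\sigma$ is non-increasing, so $\phi v^{2/3}=O(1/\sigma)=O(t)$. We conclude:

*Under (a) or (b), every Bianchi type I solution with the stated properties has $\int^\infty\eta\,dt/\phi<\infty$.*

Now let the metric be (1), with $S>0$ and $D>0$, and let $\eta\ge0$ and the DEC hold for all $t>0$. Suppose $\nu(t_0)>0$. We have just seen that $x>0$, and (20) reads $x'\ge\nu x$. Thus $x$ is non-decreasing, and by (13) $\nu\ge\nu(t_0)$ for $t\le t_0$. It follows that

$$x(t)\le x(t_0)\,(t/t_0)^{\nu(t_0)}\to0\qquad\text{as }t\to0 .$$

This contradicts (19), which requires $x^2\ge2D/3$. Therefore:

*Under (a) or (b), the shear viscosity of such a Kasner type solution vanishes identically. There is no admissible solution.*

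This covers every metric $f(R)$ theory with $f_R>0$ and $Rf_R\ge f$, since there $\phi=f_R$, $\omega=0$ and $2\phi\Lambda=Rf_R-f$.

### B. Restrictions on the exponents

Now let $\Lambda$ be arbitrary. Take an admissible solution with $\inf\omega>\omega_0\ge-1$, and put

$$k=1+\inf\omega>0,\qquad B=Q+k(S-1)^2-1 .$$

Equations (15) and (16), with $0\le h\le2r$, give

$$\nu'\ge h+Q-1+k(S-1+\nu)^2, \tag{21}$$

$$r'\ge(1-S+\nu)r+\nu D . \tag{22}$$

Let $S\ge1$. If $B\ge0$, then (21) gives $\nu'\ge k\nu^2$, so $\nu$ diverges at a finite time. Hence $B<0$, and (2) follows.

Let $S<1$. Then (21) gives $\nu'\ge B-2k\nu$, so $(\nu-B/2k)\,t^{2k}$ is non-decreasing. If this function were negative at some time, $\nu$ would be negative at early times. Thus $\nu\ge B/2k$ always. If $B>0$, eq. (22) gives $r'\ge BD/2k$, and $r$ is negative at early times. Hence $B\le0$. Since $k>\omega_0+1$ and $S\neq1$, (2) follows again.

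*Thus (2) is necessary, whatever the potential and the history of $\phi$.*

The case $S<1$ also requires a negative pressure. Indeed, (22) gives $r\to\infty$ as $t\to\infty$. If $h/r$ stayed above a positive constant, (21) would give $n'\le-1-kn^2$ at late times, and $n$ would diverge at a finite time. So $S<1$ forces $\liminf_{t\to\infty}\bar p/\rho=-1$.

## IV. Some specific models

We begin with the family of [6]: constant $\omega$, $\phi=t^n$ and $\Lambda=\lambda\phi^{-2/n}$, with $n\ne0$ and $\lambda$ constant. Given $\omega$, the $p_i$ and a constant $\nu>0$, the field equations are solved by $n=1-S-\nu$ and

$$h=1-Q-(\omega+1)n^2-(1+S/3)\nu, \tag{23}$$

$$r=\frac{Sh-\nu D}{1+S+\nu},\qquad 2r-h=\frac{(S-1-\nu)h-2\nu D}{1+S+\nu}, \tag{24}$$

$$2\lambda=-\nu x-(2r-h). \tag{25}$$

The fluid has $p=\gamma\rho$ with $\gamma=h/r-1$. The solution is admissible exactly when these constants satisfy (18). Since the $d_i$ take both signs, (18) requires $h>0$ and $2r-h>0$. Hence

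$$0<\nu<S-1,\qquad 2\nu D<(S-1-\nu)h . \tag{26}$$

The example of [6] has $\omega=0.1$, $n=-0.1$ and $p_i=(0.1,\,0.12,\,0.8)$. Here $\nu=0.08$ exceeds $S-1=0.02$. Explicitly, $h=0.2174$ and $r\simeq0.0935$, so $\gamma\simeq1.33$. The formulas for $\rho$ and $p$ in [6] give the same value.

### A. Brans-Dicke Kasner type universe

Take positive exponents, not all equal, with $S>2$, and set

$$\phi=t^{-S},\qquad \omega=-1-\frac{Q}{S(S-2)} . \tag{27}$$

Then $\nu=1$, and (23)–(25) give $h=2Q/(S-2)-S/3$, $r=Q/(S-2)$ and $\lambda=0$. We have a Brans-Dicke solution with

$$8\pi\rho=\frac{Q}{S-2}\,t^{-S-2},\qquad 8\pi(\rho-P_i)=p_i\,t^{-S-2},\qquad 16\pi\eta=t^{-S-1}.$$

The DEC reads $0\le p_i\le2Q/(S-2)$. It always holds, because

$$2Q-Sp_1=\tfrac12p_1^2+p_2^2+p_3^2+(p_2-\tfrac12p_1)^2+(p_3-\tfrac12p_1)^2>0,$$

and likewise for $p_2$ and $p_3$.

Fix the ratios $p_i/S$ and let $S$ range over $(2,\infty)$. Then $\omega$ takes every value below $-1-Q/S^2$, and $Q/S^2$ can be arbitrarily close to $1/3$. Together with Sect. III.A, this proves:

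*Brans-Dicke theory has an admissible solution if and only if $\omega<-4/3$.*

The range includes the ghost-free interval $-3/2<\omega<-4/3$. For instance, $p_i=(3,4,5)$ gives $\omega=-17/12$ and $\rho:P_1:P_2:P_3=5:2:1:0$.

### B. Positive potential

Fix $\omega<-7/6$ and write $\nu=S-1-\beta$. At $\beta=0$ and $D=0$, eqs. (23)–(25) give

$$h=-4\left(\omega+\tfrac76\right)S^2+O(S),\qquad 2\lambda=(S-1)\left(\tfrac43S-2\right).$$

Fix $S$ so large that both are positive. Next take $\beta>0$ small. Then $h$ and $\lambda$ stay positive, and (24) gives $2r-h>0$. The inequalities (18) are now strict at $d_i=0$, so they and $\lambda>0$ persist for small nonzero $d_i$.

*Every $\omega<-7/6$ has admissible solutions with a positive potential.*

### C. Negative potential

Let $\omega$ be any constant, and take anisotropic exponents with $S>1$ and

$$h_0\equiv1-Q-(\omega+1)(S-1)^2>0 .$$

Such exponents exist for every $\omega$: take $Q<1$ and $S$ close to 1. As $\nu\to0^+$,

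$$h\to h_0,\qquad 2r-h\to\frac{S-1}{S+1}h_0,\qquad 2\lambda\to-\frac{S-1}{S+1}h_0,\qquad \gamma\to\frac1S .$$

The first two limits are positive, while the right-hand sides of (18) tend to zero. So for all small $\nu>0$ the solution is admissible, with $\Lambda<0$ and $0<\gamma<1$.

Choosing $\omega$ slightly above $\omega_0$ proves that *(2) is sufficient when $S>1$*.

The coupling and exponents of [6] become admissible if $n=-0.1$ is replaced by $n=-0.021$. A weakly coupled example is $\omega=10^5$, $p_i=(0.2,\,0.3,\,0.502)$ and $n=-0.0022$. It has $h\simeq0.134$ and $2r-h\simeq1.1\times10^{-4}$, while $\nu|d_i|<3.4\times10^{-5}$.

### D. Variable coupling

By (26), the power-law family never reaches $S\le1$. Let $0<S\le1$, let (2) hold, and put $m=\max|d_i|$ and $a=S+2$. For small $\epsilon>0$ choose

$$\phi=t^{1-S}(1+t^a)^{-\epsilon/a},\qquad \nu=\frac{\epsilon t^a}{1+t^a},\qquad h=m\nu .$$

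Equation (13) holds, and $n=1-S-\nu$ never vanishes (take $\epsilon<1-S$ if $S<1$). Equation (16) becomes

$$8\pi\dot\rho=\epsilon\,(D-Sm)(1+t^a)^{-1-\epsilon/a},$$

whose right-hand side is integrable on $(0,\infty)$. The first inequality in (18) holds by construction. The second holds if $r\ge m\nu$, that is, if

$$8\pi\rho\ge m\epsilon\,t\,(1+t^a)^{-1-\epsilon/a}.$$

The right-hand side is bounded, so this is achieved by taking $\rho(0)$ large.

Now define $\omega$ by (15) and $\Lambda$ by (14). Both are smooth functions of $\phi$, because $\dot\phi\ne0$. Uniformly in $t$,

$$(\omega-\omega_0)\,n^2=1-Q-(\omega_0+1)(S-1)^2+O(\epsilon).$$

Since $|n|\le1$, we have $\inf\omega>\omega_0$ for small $\epsilon$. *Thus (2) is also sufficient when $S\le1$*, which completes the proof of the second main result.

A similar construction shows that the exclusion of Kasner type solutions in Sect. III.A needs the whole interval $0<t<\infty$. Take $\Lambda\equiv0$, $S>1$ and $\nu=t^{-b}$ with $b>\max(S-1,\,1+m)$, and determine $\phi$ from (13). Equation (17) gives $2r-h=\nu(b-x)\ge m\nu$, since $x<1$. Equation (16) becomes

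$$r'=(1-S+\nu)r+\nu\,[S(b-x)+D].$$

Its solution with $r(1)=1$ satisfies $r\ge t^{1-S}$ for $t\ge1$ and tends to zero. As $b>S-1$, we also have $h\ge m\nu$ at late times. Equation (14) then defines $\omega(\phi)$, and

$$\omega\to\frac{1-Q}{(S-1)^2}-1\qquad(t\to\infty).$$

This limit can be made arbitrarily large. So a theory with no potential and large $\omega$ can have $\eta>0$ and the DEC for all late times. The viscosity then obeys $\int^\infty\eta\,dt/\phi<\infty$, as it must.

## V. Generation of entropy

Consider an admissible power-law solution with $\gamma>0$ and zero chemical potential. The entropy density and temperature are $s\propto\rho^{1/(1+\gamma)}$ and $T\propto\rho^{\gamma/(1+\gamma)}$, with $\rho\propto t^{n-2}$. By (24), the entropy in a comoving volume grows without bound:

$$sv\propto t^{\kappa},\qquad \kappa=S+\frac{n-2}{1+\gamma}=\frac{\nu D}{h}>0 . \tag{28}$$

The Brans-Dicke example $p_i=(3,4,5)$ has $\kappa=1/3$.

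For $\omega>-1$ the rate is limited. From (26), $\kappa<(S-1)/2<|n|/2$, and from (23), $(\omega+1)n^2<1$. Therefore

$$\kappa<\frac{1}{2\sqrt{\omega+1}} .$$

For $\omega>4\times10^4$, the solar system bound for a light scalar field [13], the entropy increases by less than 6% over ten decades of time.

These solutions do not depend on the acausal law (3). In the full Israel-Stewart theory [14], the anisotropic stress obeys

$$\tau\dot\pi_{\alpha\beta}+\pi_{\alpha\beta}=-2\eta_c\sigma_{\alpha\beta}-\frac12\eta_cT\,\nabla_\mu\Big(\frac{\tau u^\mu}{\eta_cT}\Big)\pi_{\alpha\beta}.$$

Take $\tau=\tau_0t$ and $\eta_c\propto t^{n-1}$, which are both powers of $\rho$. The orthonormal components of our stress $\pi_{\alpha\beta}=-2\eta\sigma_{\alpha\beta}$ scale as $t^{n-2}$. By (28), the transport equation reduces to

$$(1+\tfrac12\tau_0\kappa)\,\pi_{\alpha\beta}=-2\eta_c\sigma_{\alpha\beta}.$$

It is therefore satisfied exactly by $\eta_c=(1+\tau_0\kappa/2)\eta>0$.

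The squared speed of the fastest fluid signal about equilibrium is [15]

$$\gamma+\frac{4\eta_c}{3\tau(\rho+p)}=\gamma+\frac{2\nu}{3h}\Big(\frac1{\tau_0}+\frac\kappa2\Big).$$

For the models of Sect. IV.C and fixed $\tau_0$, this tends to $1/S<1$ as $\nu\to0$, while $\pi_{\alpha\beta}/\rho=O(\nu)$. Hence every anisotropic set of exponents with $S>1$ that obeys (2) is realized by an Israel-Stewart fluid that is close to equilibrium and has subluminal signal speeds there.

## VI. Conclusions

We have determined when scalar-tensor gravity reconciles an expanding anisotropic Kasner type metric with the growth of entropy and the DEC. With no potential the coupling must fall below $-4/3$, and with a non-negative potential it must fall below $-7/6$. Explicit solutions exist for every constant coupling below these values. At larger couplings a potential that takes negative values is necessary, and a suitable one always exists. For $\inf\omega>\omega_0\ge-1$, the allowed exponents are exactly those satisfying (2).

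The existence claim of [6] is thus true, although the example given there does not establish it. The Brans-Dicke claim of [6] is true precisely for $\omega\ge-4/3$.

We have not studied the stability of these solutions. For couplings below $-1$, we have classified the exponents only within the power-law family.
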